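\documentclass{amsart}
\usepackage{amssymb,amsmath}
\def\Tr{\operatorname{Tr}}\def\Id{\operatorname{Id}}
\def\db{\bar\partial}
\def\DD{\mathcal{D}}\def\Db{\overline{\mathcal{D}}}
\def\CC{\mathbb{C}}\def\bM{{\partial M}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\makeatletter
\renewcommand{\theequation}{\thesection.\alph{equation}}
\@addtoreset{equation}{section}
\makeatother

\begin{document}
\title[P\'olya inequalities]{P\'olya inequalities with mixed boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the eigenvalue counting function of the Dirac operator with bag boundary conditions on a simply connected planar domain from above and below. The bounds hold at every energy, have the leading term of Weyl's law, and involve only the area and one boundary integral. They imply P\'olya's inequality for the Dirichlet Laplacian and a version of Carleman's isoperimetric inequality which is sharp for every eigenvalue.
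\end{abstract}
\maketitle

\section{Introduction}\label{sect-1}
The heat trace coefficients of a boundary value problem describe its spectrum on average and at high energy. One would like them to control the individual eigenvalues as well. The model question is P\'olya's conjecture that the leading term of Weyl's law bounds the Dirichlet counting function from above and the Neumann counting function from below. P\'olya \cite{P61} treated tiling domains, and Filonov, Levitin, Polterovich, and Sher \cite{FLPS} treated the disk. Tang and Wang \cite{TW1,TW2} recently settled the conjecture for simply connected planar domains.

In this paper we consider the corresponding question for mixed boundary conditions, whose heat trace asymptotics were computed in \cite{BGK}. We take the case in which half of the components satisfy a Dirichlet condition and the other half a Robin condition, as happens for the Dirac operator of the bag model and of graphene quantum dots \cite{BFSV,BM}. The first boundary term of the heat trace then vanishes and no longer suggests a sign for the remainder. We show that the counting function lies, at every energy, between the two-term Weyl approximations of the Dirichlet and Neumann problems.

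\subsection{The Dirac operator}\label{sect-1.1}
Let $M\subset\CC$ be the closure of a bounded simply connected domain with smooth boundary. Let $A$ be its area and $L$ its perimeter. Let $ds$ be arc length on $\bM$, and regard the outward unit normal $\nu$ as a complex number. Put $\partial=\frac12(\partial_x-i\partial_y)$ and $\db=\frac12(\partial_x+i\partial_y)$. We write $\langle\cdot,\cdot\rangle$ for the pointwise inner product, linear in the first argument, and $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(M)$. For $u,v\in C^\infty(M;\CC^n)$, set
$$P(u,v):=(-2i\partial v,\,-2i\db u)\,.$$
Then $D=P^2=-\partial_x^2-\partial_y^2$ is an operator of Laplace type.

\subsection{Boundary conditions}\label{sect-1.2}
Let $\tau$ be a smooth function on $\bM$ whose values are positive definite Hermitian $n\times n$ matrices. We impose the {\it bag boundary condition}
\begin{equation}\label{eqn-1.a}
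v=i\nu\,\tau u\quad\text{on}\quad\bM\,.
\end{equation}
Green's formula shows that this condition coincides with its adjoint. It is elliptic, since the decaying solutions of the model problem on a half plane have $u=0$ or $v=0$. Hence $P$ is essentially self-adjoint on the smooth sections satisfying (\ref{eqn-1.a}), its spectrum is discrete, and its eigensections are smooth \cite{G94}. Let $N_+(E)$ and $N_-(E)$ be the number of eigenvalues in $(0,E]$ and in $[-E,0)$, respectively.

Constant scalar $\tau$ gives the chiral bag conditions of \cite{EGK}. The choice $\tau=\Id$ is the {\it infinite mass} condition of Berry and Mondragon \cite{BM}. In that case let $\chi(u,v)=(-i\bar\nu v,i\nu u)$, let $\Pi_\pm=\frac12(1\pm\chi)$, and let $\kappa$ be the curvature of $\bM$. Then $D$ carries the mixed boundary conditions of \cite{BG,BGK} defined by $\chi$ and $S=-\frac12\kappa\Pi_+$.

\subsection{Earlier results}\label{sect-1.3}
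The leading terms of the expansion in \cite{BGK} specialize as follows.

\begin{theorem}\label{thm-1.1}
Let $D$ act on $C^\infty(M;\CC^p)$ with mixed boundary conditions. As $t\downarrow0$,
$$\Tr_{L^2}(e^{-tD})=\frac{pA}{4\pi t}+\frac1{8\sqrt{\pi t}}\int_\bM\Tr(\Pi_+-\Pi_-)\,ds+O(1)\,.$$
\end{theorem}

For the scalar Dirichlet and Neumann problems, the corresponding two-term approximations to the number of eigenvalues below $E^2$ are $\frac1{4\pi}(AE^2\mp LE)$. The sign of the second term is reflected in the theorem of Tang and Wang \cite{TW1,TW2}.

\begin{theorem}\label{thm-1.2}
Let $\lambda_k^{\mathcal D}$ and $\lambda_k^{\mathcal N}$, $k\ge1$, be the Dirichlet and Neumann eigenvalues of $M$. Then $\lambda_{k+1}^{\mathcal N}<4\pi k/A<\lambda_k^{\mathcal D}$.
\end{theorem}

Their proof uses a unitary transport along $\bM$ built from the unilateral shift on $\ell^2$. Baur \cite{B2} refined the Dirichlet inequality to an exact formula. For the Dirac operator, the geometric bounds of \cite{ABLO,BFSV,DMS} concern the first eigenvalue. We do not use Theorems \ref{thm-1.1} and \ref{thm-1.2} in what follows.

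\subsection{The counting function for bag boundary conditions}\label{sect-1.4}
Our main theorem bounds the counting function on both sides.

\begin{theorem}\label{thm-1.3}
For every $E>0$,
$$-\frac E{4\pi}\int_\bM\Tr\tau\,ds\ \le\ N_+(E)-\frac{nAE^2}{4\pi}\ \le\ \frac E{4\pi}\int_\bM\Tr\tau^{-1}\,ds\,.$$
The same holds for $N_-(E)$ with $\tau$ and $\tau^{-1}$ interchanged. Neither boundary coefficient $\frac1{4\pi}$ can be replaced by a smaller constant independent of $\tau$.
\end{theorem}

The curvature of $\bM$ does not appear, and there is no threshold in $E$. For the infinite mass condition, the area and the perimeter therefore locate every eigenvalue in an interval of length $L/A$.

\begin{theorem}\label{thm-1.4}
Let $n=1$ and $\tau=1$. Let $E_1\le E_2\le\dots$ be the positive eigenvalues of $P$.
\begin{enumerate}
\item $\frac1{4\pi}(AE^2-LE)\le N_\pm(E)\le\frac1{4\pi}(AE^2+LE)$ for all $E>0$.
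\smallbreak\item For all $k\ge1$,
$$\frac{\sqrt{L^2+16\pi kA}-L}{2A}\le E_k\le E_{k+1}\le\frac{\sqrt{L^2+16\pi kA}+L}{2A}\,.$$
In particular $E_{k+1}-E_k\le L/A$.
\smallbreak\item $\left|\Tr_{L^2}(e^{-tD})-\frac A{2\pi t}\right|\le\frac L{4\sqrt{\pi t}}$ for all $t>0$.
\end{enumerate}
\end{theorem}

\subsection{The $\db$-Robin form}\label{sect-1.5}
Theorem \ref{thm-1.3} is a statement about a quadratic form. Let $\sigma$ be a smooth positive definite Hermitian $n\times n$ matrix function on $\bM$. For $u\in C^\infty(M;\CC^n)$, set
$$q_\sigma(u):=4\|\db u\|^2+\int_\bM\langle\sigma u,u\rangle\,ds,\qquad
\mu_k(\sigma):=\inf_{\dim\mathcal U=k}\ \max_{0\ne u\in\mathcal U}\frac{q_\sigma(u)}{\|u\|^2}\,.$$
Let $N(\lambda;\sigma)$ be the number of $k$ with $\mu_k(\sigma)\le\lambda$. For constant scalar $\sigma$, these are the eigenvalues of the $\db$-Robin Laplacian \cite{D}.

\begin{theorem}\label{thm-1.5}
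For every $\lambda>0$,
$$\frac1{4\pi}\left\{nA\lambda-\int_\bM\Tr\sigma\,ds\right\}\le N(\lambda;\sigma)\le\frac\lambda{4\pi}\left\{nA+\int_\bM\Tr\sigma^{-1}ds\right\}\,.$$
\end{theorem}

The upper bound interpolates between P\'olya's inequality, as $\sigma\to\infty$, and the isoperimetric inequality, as $\sigma\to0$. It also gives a bound for the ordinary Robin problem, for which P\'olya's inequality itself fails \cite{FK}.

\begin{theorem}\label{thm-1.6}
Let $n=1$ and put $R:=\int_\bM\sigma^{-1}ds$.
\begin{enumerate}
\item $\lambda_k^{\mathcal D}\ge4\pi k/A$.
\smallbreak\item Every $k$-dimensional space of holomorphic functions in $C^\infty(M)$ contains an element $h\ne0$ with
$$\int_\bM\sigma|h|^2ds\ge\frac{4\pi k}R\,\|h\|^2\,.$$
If $M$ is a disk and $\sigma$ is constant, the constant is optimal for every $k$.
\smallbreak\item The eigenvalues of the Robin problem $\partial_\nu u+\sigma u=0$ satisfy
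$$\lambda_k^{\mathcal R}\ge\frac{4\pi\lceil k/2\rceil}{A+R}\,.$$
\end{enumerate}
\end{theorem}

Assertion (1) is the non-strict form of the result of \cite{TW1}; only the proof is new. For $k=1$, Assertion (2) is Carleman's inequality \cite{C}. For general $k$ and $\sigma=1$, it says that at fixed perimeter the disk maximizes every singular value of the inclusion of the Hardy space in the Bergman space.

Simple connectivity is essential to the method. We prove nothing about P\'olya's conjecture for multiply connected domains or in higher dimensions. We have also not been able to replace $\lceil k/2\rceil$ by $k$ in Assertion (3).

The paper is organized as follows. In Section \ref{sect-2}, we construct a connection of finite rank whose curvature is a multiple of a projection. In Section \ref{sect-3}, we prove an index estimate on the circle. We combine these in Section \ref{sect-4} to establish Theorem \ref{thm-1.5}. In Section \ref{sect-5}, we pass to the Dirac operator. In Section \ref{sect-6}, we prove Theorem \ref{thm-1.6} and use the disk to show that the constants are optimal.

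\section{A connection of finite rank}\label{sect-2}
The construction of this section is a finite truncation of the transport of Tang and Wang \cite{TW1}, and Equation (\ref{eqn-2.c}) below plays the role of their area identity. The truncation uses the ladder coefficients of the Landau levels in a weak magnetic field. Landau levels were used in this context, for the disk, by Baur \cite{B1}.

\subsection{The connection}
Fix $c>0$ and an integer $r\ge2$. Put $p:=nr$ and $b:=\frac c{2r}$. Write elements of $\CC^p$ as $f=(f_0,\dots,f_{r-1})$ with $f_j\in\CC^n$, and let $\pi_0$ be the orthogonal projection on the component $f_0$. Define a nilpotent matrix $K$ by
$$(Kf)_0:=0,\qquad(Kf)_{j+1}:=a_jf_j,\qquad a_j:=\sqrt{c\left(1-\textstyle\frac{j+1}r\right)}\quad(0\le j\le r-2)\,.$$
Then $K^*K-KK^*=c\pi_0-2b\Id$. Set
$$\Db:=\db+K-bz,\qquad\DD:=\partial-K^*+b\bar z\,.$$
It follows that
\begin{equation}\label{eqn-2.a}
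\DD\Db-\Db\DD=-2b\Id-(K^*K-KK^*)=-c\pi_0\,.
\end{equation}
Both operators are conjugate to the Cauchy--Riemann operators:
\begin{equation}\label{eqn-2.b}
\begin{array}{ll}
\Db(\Phi_+h)=\Phi_+\db h,&\Phi_+:=\exp(b|z|^2-\bar zK),\\
\DD(\Phi_-h)=\Phi_-\partial h,&\Phi_-:=\exp(-b|z|^2+zK^*)\,.\vphantom{\vrule height 12pt}
\end{array}
\end{equation}
Since $K$ is nilpotent, $\det\Phi_\pm>0$.

\begin{lemma}\label{lem-2.1}
If $\DD f=0$ and $f_0=0$ on $M$, then $f=0$.
\end{lemma}

\begin{proof}
We have $a_jf_{j+1}=(\partial+b\bar z)f_j$ and $a_j\ne0$ for $0\le j\le r-2$.
\end{proof}

\subsection{The boundary operator}
A Riemann map of the unit disk onto the interior of $M$ extends to a diffeomorphism of the closures. We use it to parametrize $\bM$ as $z(\theta)$ for $\theta\in S^1=\mathbb R/2\pi\mathbb Z$. Let $H_+$ and $H_-$ be the spaces of functions in $C^\infty(S^1;\CC^p)$ involving only the Fourier modes $e^{ij\theta}$ with $j\ge0$ and $j\le0$, respectively. These are exactly the boundary values of the holomorphic and of the antiholomorphic elements of $C^\infty(M;\CC^p)$.

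Along $\bM$ we have $i(\bar z'\Db+z'\DD)=i\partial_\theta+Y_0$, where
$$Y_0:=i\bar z'(K-bz)-iz'(K^*-b\bar z)$$
is Hermitian. Since $\Tr K=0$ and $\int_\bM(\bar z\,dz-z\,d\bar z)=4iA$,
\begin{equation}\label{eqn-2.c}
\int_0^{2\pi}\Tr Y_0\,d\theta=-4pbA=-2cnA\,.
\end{equation}

\begin{lemma}\label{lem-2.2}
If $f\in C^\infty(M;\CC^p)$, then
$$\|\Db f\|^2=\|\DD f\|^2+c\|f_0\|^2+\frac12\int_0^{2\pi}\langle(i\partial_\theta+Y_0)f,f\rangle\,d\theta\,.$$
\end{lemma}

\begin{proof}
We have $\partial\langle g,f\rangle=\langle\DD g,f\rangle+\langle g,\Db f\rangle$ and $\db\langle g,f\rangle=\langle\Db g,f\rangle+\langle g,\DD f\rangle$. Take $g=\Db f$ in the first identity and $g=\DD f$ in the second. Stokes' theorem gives
\begin{eqnarray*}
&&\|\Db f\|^2=\frac i2\int_\bM\langle\Db f,f\rangle\,d\bar z-(\DD\Db f,f),\\
&&\|\DD f\|^2=-\frac i2\int_\bM\langle\DD f,f\rangle\,dz-(\Db\DD f,f)\,.
\end{eqnarray*}
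Subtract and use Equation (\ref{eqn-2.a}).
\end{proof}

\section{First order operators on the circle}\label{sect-3}
We shall control the boundary term in Lemma \ref{lem-2.2} by a spectral boundary condition of the type introduced by Atiyah, Patodi, and Singer \cite{APS}. On the circle, the index can be computed from the following theorem of Gohberg and Krein; see \cite{BS}. Let $\mathcal P$ be the projection on the modes $j\ge0$.

\begin{theorem}\label{thm-3.1}
Let $a:S^1\to GL(p,\CC)$ be smooth. The operator $h\mapsto\mathcal P(ah)$ on $H_+$ has finite dimensional kernel and cokernel. Its index is minus the winding number of $\det a$.
\end{theorem}

The theorem is usually stated in $L^2$. The version for smooth functions is equivalent, because $\mathcal P$ commutes with $a$ up to a smoothing operator.

Let $Y$ be a smooth Hermitian $p\times p$ matrix function on $S^1$. Set
$$T[f]:=\int_0^{2\pi}\langle(i\partial_\theta+Y)f,f\rangle\,d\theta\qquad\text{and}\qquad y:=\frac1{2\pi}\int_0^{2\pi}\Tr Y\,d\theta\,.$$
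The estimates of the next lemma depend on $Y$ only through $y$. In particular, they do not involve the rank $p$.

\begin{lemma}\label{lem-3.2}
Let $\Phi:S^1\to GL(p,\CC)$ be smooth with $\det\Phi>0$.
\begin{enumerate}
\item There is a subspace $\mathcal W\subset C^\infty(S^1;\CC^p)$ on which $T\ge0$ such that the map $h\mapsto\Phi h$ from $H_+$ to $C^\infty(S^1;\CC^p)/\mathcal W$ has a finite index greater than $y$.
\smallbreak\item There is a subspace of $\Phi H_-$ of dimension greater than $-y$ on which $T\le0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W(\theta)$ be the unitary solution of $W'=iYW$ with $W(0)=\Id$. Choose a Hermitian matrix $\Theta$ with $W(2\pi)=e^{2\pi i\Theta}$. Then $U(\theta):=W(\theta)e^{-i\theta\Theta}$ is a smooth unitary loop, and
$$U^{-1}(i\partial_\theta+Y)U=i\partial_\theta+\Theta\,.$$
The winding number of $\det U$ is $w=y-\Tr\Theta$. On the mode $e^{ij\theta}$, the operator $i\partial_\theta+\Theta$ acts as $\Theta-j$.

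For Assertion (1), choose $\Theta$ with spectrum in $[0,1)$. Then $T\ge0$ on $\mathcal W:=UH_-$. The map $f\mapsto\mathcal P(e^{-i\theta}U^{-1}f)$ identifies the quotient by $\mathcal W$ with $H_+$. By Theorem \ref{thm-3.1} applied to $a=e^{-i\theta}U^{-1}\Phi$, the index is
$$p+w=y+(p-\Tr\Theta)>y\,.$$

For Assertion (2), choose $\Theta$ with spectrum in $(-1,0]$. Then $T\le0$ on $UH_+$. Let $h\in H_-$ and put $\tilde h(\theta):=h(-\theta)$, so that $\tilde h\in H_+$. We have $\Phi h\in UH_+$ if and only if $\mathcal P(a\tilde h)=0$, where $a(\theta):=e^{-i\theta}(U^{-1}\Phi)(-\theta)$. By Theorem \ref{thm-3.1}, the space of such $h$ has dimension at least
$$p-w=-y+(p+\Tr\Theta)>-y\,.$$
\end{proof}

\section{The proof of Theorem \ref{thm-1.5}}\label{sect-4}
Let $d:=\max_M|z|$. We have
\begin{equation}\label{eqn-4.a}
1\le e^{2b|z|^2}\le e^{cd^2/r}\quad\text{on}\quad M\,.
\end{equation}
Given $c>0$ and $\varepsilon>0$, we shall always choose $r$ so large that $e^{cd^2/r}\le1+\varepsilon$. This costs nothing, since neither Equation (\ref{eqn-2.c}) nor Lemma \ref{lem-3.2} depends on $r$. If $\varrho$ is an $n\times n$ matrix, we let $\varrho\pi_0$ denote the matrix which acts by $\varrho$ on $f_0$ and by $0$ on the other components.

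\subsection{The upper bound}
We first solve the $\db$ equation with a sharp estimate on a subspace of controlled codimension.

\begin{lemma}\label{lem-4.1}
Let $\varrho$ be a smooth positive definite Hermitian $n\times n$ matrix function on $\bM$, and let $c,\varepsilon>0$. There is a subspace $\mathcal G\subset C^\infty(M;\CC^n)$ with
$$\operatorname{codim}\mathcal G<\frac c\pi\left\{nA+\int_\bM\Tr\varrho\,ds\right\}$$
such that every $\gamma\in\mathcal G$ can be written as $\gamma=\db F$, where $F$ is smooth and
$$\|F\|^2+\int_\bM\langle\varrho F,F\rangle\,ds\le\frac{1+\varepsilon}c\,\|\gamma\|^2\,.$$
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-3.2} (1) with $\Phi=\Phi_+|_\bM$ and $Y=Y_0-2c|z'|\varrho\pi_0$. By Equation (\ref{eqn-2.c}), $-y$ is the asserted bound for the codimension. If $f|_\bM\in\mathcal W$, then Lemma \ref{lem-2.2} gives
\begin{equation}\label{eqn-4.b}
\|\Db f\|^2\ge\|\DD f\|^2+c\|f_0\|^2+c\int_\bM\langle\varrho f_0,f_0\rangle\,ds\,.
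\end{equation}

By Equation (\ref{eqn-2.b}), $\Phi H_+$ is the space of boundary values of $\ker\Db$. If $\Db f=0$ and $f|_\bM\in\mathcal W$, then (\ref{eqn-4.b}) gives $\DD f=0$ and $f_0=0$, so $f=0$ by Lemma \ref{lem-2.1}. Thus the map of Lemma \ref{lem-3.2} (1) is injective, and its cokernel has dimension less than $-y$.

Let $\gamma\in C^\infty(M;\CC^n)$. Since $\db$ maps $C^\infty(M)$ onto itself, Equation (\ref{eqn-2.b}) shows that
$$\Db f=(e^{b|z|^2}\gamma,0,\dots,0)$$
has a smooth solution, which is unique modulo $\ker\Db$. The class of $f|_\bM$ in the cokernel is therefore a well defined linear function of $\gamma$. Let $\mathcal G$ be the kernel of this function.

If $\gamma\in\mathcal G$, we may choose $f$ with $f|_\bM\in\mathcal W$. Put $F:=e^{-b|z|^2}f_0$. The first component of the equation reads $(\db-bz)f_0=e^{b|z|^2}\gamma$, that is, $\db F=\gamma$. The estimate follows from (\ref{eqn-4.a}) and (\ref{eqn-4.b}).
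\end{proof}

Now fix $k\ge1$ and define $c$ by
$$4c:=4\pi k\left\{nA+\int_\bM\Tr\sigma^{-1}ds\right\}^{-1}\,.$$
Apply Lemma \ref{lem-4.1} with $\varrho=\bar\sigma^{-1}$. Then $\operatorname{codim}\mathcal G<k$. Hence any $k$-dimensional subspace $\mathcal U\subset C^\infty(M;\CC^n)$ contains $u\ne0$ with $\bar u\in\mathcal G$. Write $\bar u=\db F$ as in the lemma. Green's formula gives
$$2\|u\|^2=(2\db F,\bar u)=-(F,2\partial\bar u)+\int_\bM\langle\nu F,\bar u\rangle\,ds\,.$$
Since $4\|\partial\bar u\|^2+\int_\bM\langle\varrho^{-1}\bar u,\bar u\rangle\,ds=q_\sigma(u)$, the Cauchy--Schwarz inequality yields
$$4\|u\|^4\le\left\{\|F\|^2+\int_\bM\langle\varrho F,F\rangle\,ds\right\}q_\sigma(u)\le\frac{1+\varepsilon}c\,\|u\|^2q_\sigma(u)\,.$$
As $\mathcal U$ and $\varepsilon$ are arbitrary, we conclude that
\begin{equation}\label{eqn-4.c}
\mu_k(\sigma)\ge4\pi k\left\{nA+\int_\bM\Tr\sigma^{-1}ds\right\}^{-1}\,.
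\end{equation}
This is the upper bound of Theorem \ref{thm-1.5}.

\subsection{The lower bound}
Here the test functions come from $\ker\DD$.

\begin{lemma}\label{lem-4.2}
Let $c,\varepsilon>0$. There is a subspace of $C^\infty(M;\CC^n)$ of dimension greater than
$$\frac1{4\pi}\left\{4cnA-\int_\bM\Tr\sigma\,ds\right\}$$
on which $q_\sigma(u)\le4c(1+\varepsilon)\|u\|^2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-3.2} (2) with $\Phi=\Phi_-|_\bM$ and $Y=Y_0+\frac12|z'|\sigma\pi_0$. By Equation (\ref{eqn-2.c}), $-y$ is the asserted bound for the dimension. By Equation (\ref{eqn-2.b}), we obtain a subspace of $\ker\DD$ of dimension greater than $-y$ on which $T[f|_\bM]\le0$. For $f$ in this subspace, Lemma \ref{lem-2.2} gives
$$4\|\Db f\|^2+\int_\bM\langle\sigma f_0,f_0\rangle\,ds\le4c\|f_0\|^2\,.$$
Put $u:=e^{-b|z|^2}f_0$. The first component of $\Db f$ is $e^{b|z|^2}\db u$, so (\ref{eqn-4.a}) gives the desired inequality. The map $f\mapsto u$ is injective by Lemma \ref{lem-2.1}.
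\end{proof}

Given $\lambda>0$, take $4c<\lambda$ and choose $\varepsilon$ with $4c(1+\varepsilon)\le\lambda$. Then $N(\lambda;\sigma)$ is at least the dimension of the subspace in Lemma \ref{lem-4.2}. Letting $4c\uparrow\lambda$ gives the lower bound and completes the proof of Theorem \ref{thm-1.5}.

\section{The Dirac operator}\label{sect-5}
The relation between $P$ and $q_\sigma$ goes back to \cite{ABLO}; see also \cite{D,DMS}. We give a proof, since we need it for all eigenvalues and for matrix valued $\tau$.

\subsection{The completed form domain}
Let $\mathcal X$ be the completion of $C^\infty(M;\CC^n)$ in the norm $q_\sigma^{1/2}$. It does not depend on $\sigma$.

Write a smooth $u$ as $u=u_1+h$, where $u_1$ is the Cauchy transform of $\db u$ and $h$ is holomorphic. Then $q_\sigma(u)^{1/2}$ bounds $\|u_1\|_{H^1(M)}$, and hence also $\|h\|_{L^2(\bM)}$. Both $H^1(M)$ and the Hardy space embed compactly in $L^2(M)$. Thus the inclusion extends to a compact map $\mathcal X\to L^2(M;\CC^n)$.

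Consequently, the numbers $\mu_k(\sigma)$ are the eigenvalues, with multiplicity, of the problem
$$q_\sigma(u',u)=\mu\,(u',u)\quad\text{for all}\quad u'\in\mathcal X\,.$$
The map to $L^2$ is injective on each eigenspace.

\subsection{Comparison of the counting functions}
Suppose that $(u',v')$ is smooth and satisfies (\ref{eqn-1.a}). Green's formula gives
\begin{equation}\label{eqn-5.a}
(-2i\partial v',u)=(v',-2i\db u)+\int_\bM\langle\tau u',u\rangle\,ds
\end{equation}
for smooth $u$, and by continuity for $u\in\mathcal X$.

\begin{lemma}\label{lem-5.1}
\ \begin{enumerate}
\item $P$ has no kernel.
\item $N_+(E)=N(E^2;E\tau)$ for all $E>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\psi=(u,v)$ be smooth and satisfy (\ref{eqn-1.a}). By Equation (\ref{eqn-5.a}),
\begin{equation}\label{eqn-5.b}
(P\psi,\psi)=2\operatorname{Re}(-2i\partial v,u)-\int_\bM\langle\tau u,u\rangle\,ds\,.
\end{equation}
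If $P\psi=0$, then $u$ and $v$ vanish on $\bM$. Since $u$ is holomorphic and $v$ is antiholomorphic, $\psi=0$. This proves Assertion (1).

Equation (\ref{eqn-5.b}) also yields
$$\|P\psi\|^2-E(P\psi,\psi)=q_{E\tau}(u)-E^2\|u\|^2+\|2i\partial v+Eu\|^2\,.$$
Let $\psi$ range over the span of the eigensections with eigenvalues in $(0,E]$. The left side is then non-positive, so $q_{E\tau}(u)\le E^2\|u\|^2$. If $u=0$, then $(P\psi,\psi)=0$ by (\ref{eqn-5.b}), and so $\psi=0$. Thus $N_+(E)\le N(E^2;E\tau)$.

For the reverse inequality, let $m_j(s):=s^{-1}\mu_j(s\tau)$ for $s>0$. This is the $j$-th eigenvalue of the form
$$4s^{-1}\|\db u\|^2+\int_\bM\langle\tau u,u\rangle\,ds\,.$$
It is positive, continuous, and non-increasing in $s$. If $j\le N(E^2;E\tau)$, then $m_j(E)\le E$, so there is a unique $s_j\in(0,E]$ with $m_j(s_j)=s_j$.

Suppose that $\ell$ of the numbers $s_j$ are equal to $s$. Then the solutions $u\in\mathcal X$ of $q_{s\tau}(\cdot,u)=s^2(\cdot,u)$ form a space of dimension at least $\ell$. For such a solution put $\psi:=(u,v)$, where $v:=-2is^{-1}\db u$. If $\psi'=(u',v')$ is smooth and satisfies (\ref{eqn-1.a}), then Equation (\ref{eqn-5.a}) gives
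$$(P\psi',\psi)=s(v',v)+s^{-1}q_{s\tau}(u',u)=s(\psi',\psi)\,.$$
By essential self-adjointness, $\psi$ is an eigensection with eigenvalue $s$. Hence $s$ has multiplicity at least $\ell$. Summing over the distinct values of $s$ shows that $N_+(E)\ge N(E^2;E\tau)$.
\end{proof}

\subsection{The proof of Theorems \ref{thm-1.3} and \ref{thm-1.4}}
The bounds for $N_+$ follow from Lemma \ref{lem-5.1} and Theorem \ref{thm-1.5} with $\lambda=E^2$ and $\sigma=E\tau$. The map $(u,v)\mapsto(\bar v,\bar u)$ anticommutes with $P$ and replaces $\tau$ by $\bar\tau^{-1}$ in (\ref{eqn-1.a}). This gives the bounds for $N_-$. The optimality of the constants is shown in Section \ref{sect-6.2}.

Assertion (1) of Theorem \ref{thm-1.4} is a special case. Taking $E=E_k$ in the upper bound and letting $E\uparrow E_{k+1}$ in the lower bound, we obtain
$$AE_{k+1}^2-LE_{k+1}\le4\pi k\le AE_k^2+LE_k\,,$$
which gives Assertion (2). Since $P$ has no kernel,
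$$\Tr_{L^2}(e^{-tD})=\int_0^\infty2tEe^{-tE^2}\{N_+(E)+N_-(E)\}\,dE\,.$$
Assertion (3) follows by inserting Assertion (1).

\section{Special cases}\label{sect-6}
Throughout this section $n=1$. If $u=u_1+iu_2$ with $u_1$ and $u_2$ real, then
\begin{equation}\label{eqn-6.a}
4\|\db u\|^2=\|\nabla u_1\|^2+\|\nabla u_2\|^2-2\int_\bM u_1\,du_2\,.
\end{equation}

\subsection{The proof of Theorem \ref{thm-1.6}}\label{sect-6.1}
If $u$ vanishes on $\bM$, then $q_\sigma(u)=\|\nabla u\|^2$. Thus $\lambda_k^{\mathcal D}\ge\mu_k(\sigma)$ for every $\sigma$. Letting $\sigma\to\infty$ in (\ref{eqn-4.c}) proves Assertion (1).

If $h$ is holomorphic, then $q_{\varepsilon\sigma}(h)=\varepsilon\int_\bM\sigma|h|^2ds$. By (\ref{eqn-4.c}), the maximum of $\|h\|^{-2}\int_\bM\sigma|h|^2ds$ over a $k$-dimensional space of such functions is at least $4\pi k/(\varepsilon A+R)$. Letting $\varepsilon\downarrow0$ proves the inequality of Assertion (2). On the disk of radius $\rho$ with constant $\sigma$, the functions $z^j$ are orthogonal for both forms and have quotient $2\sigma(j+1)/\rho$. The maximum over the span of $1,z,\dots,z^{k-1}$ is therefore $2\sigma k/\rho=4\pi k/R$, so the constant is optimal.

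By Equation (\ref{eqn-6.a}), $q_\sigma$ agrees with the Robin form on real functions. Hence $q_\sigma(u)\le\lambda_k^{\mathcal R}\|u\|^2$ on a real subspace of real dimension $k$. The orthogonal complement in $\mathcal X$ of the first $\lceil k/2\rceil-1$ eigenvectors of $q_\sigma$ has real codimension less than $k$, so it meets this subspace non-trivially. Thus $\lambda_k^{\mathcal R}\ge\mu_{\lceil k/2\rceil}(\sigma)$, and Assertion (3) follows from (\ref{eqn-4.c}).

\subsection{Optimality of the constants}\label{sect-6.2}
Let $M$ be the unit disk and let $\sigma$ be constant. The test functions $z^j$ and the bound (\ref{eqn-4.c}) give
$$\frac{2\sigma k}{1+\frac12\sigma}\le\mu_k(\sigma)\le2\sigma k\,.$$
Thus (\ref{eqn-4.c}) is asymptotically an equality for every $k$ as $\sigma\downarrow0$.

Suppose that the boundary integral in the upper bound of Theorem \ref{thm-1.5} could be multiplied by a constant $\eta$. Taking $\lambda=2\sigma$ would give $1\le\frac12\sigma+\eta$. Suppose instead that the boundary integral in the lower bound could be multiplied by $\eta$. Letting $\lambda\uparrow\mu_1(\sigma)$ would give $\mu_1(\sigma)\le2\sigma\eta$, and so $\eta\ge(1+\frac12\sigma)^{-1}$. In both cases, letting $\sigma\downarrow0$ shows that $\eta\ge1$.

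Every pair $(\lambda,\sigma)$ has the form $(E^2,E\tau)$. By Lemma \ref{lem-5.1}, the constants of Theorem \ref{thm-1.3} are therefore optimal as well. This completes the proof of that theorem.

We do not claim optimality for the single value $\tau=1$, although little is lost there. On the unit disk, $E_1=1.434\ldots$ is the first positive zero of $J_0-J_1$ \cite{BM}. Since $N_+(E)=0$ for $E<E_1$, the length $L$ in the lower bound of Theorem \ref{thm-1.4} (1) cannot be replaced by $0.71L$.

\end{document}
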